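\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Hessian equations and H\"older continuity]{A two-point maximum principle for complex Hessian equations and H\"older continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the H\"older estimate of Cheng and Xu for complex Hessian equations with $L^p$ right hand side on compact K\"ahler manifolds with nonnegative holomorphic bisectional curvature. The maximum principle is applied directly to a weighted H\"older quotient, with no regularization and no iteration. The proof doubles their range of exponents, and it gives a positive exponent on every compact K\"ahler manifold.
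\end{abstract}

\maketitle

\section{Introduction}
H\"older estimates for the complex Monge-Amp\`ere equation are by now well understood. Let $(M,\omega_0)$ be a connected compact K\"ahler manifold of dimension $n$, and suppose that
\begin{equation*}
(\omega_0+\ddbar\varphi)^n=e^F\omega_0^n,\qquad e^F\in L^{p_0},\quad p_0>1.
\end{equation*}
Ko\l odziej proved that $\varphi$ is bounded \cite{K1} and H\"older continuous \cite{K2}. Write $q_0=\frac{p_0}{p_0-1}$. Dinew \cite{D} obtained all exponents below $\frac{1}{1+nq_0}$ under a curvature assumption, and all exponents below $\frac{2}{1+nq_0}$ were obtained in general in \cite{DDGHKZ}. Recently Hu and Zhou \cite{HZ} reached the sharp threshold $\frac{2}{nq_0}$ for $n\ge2$.

This paper concerns the more general equation
\begin{equation}\label{eq}
f(\lambda[h_{\varphi}])=e^F,\qquad \lambda[h_{\varphi}]\in\Gamma.
\end{equation}
Here $h_{\varphi}=I+(\varphi_{j\bar k})$ is the matrix of $\omega_0+\ddbar\varphi$ in an $\omega_0$-unitary frame, and $\lambda[h_\varphi]$ is its vector of eigenvalues. The structural assumptions are those of Cheng and Xu \cite{CX}, adapted from \cite{GPT}:
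\begin{enumerate}
\item The cone $\Gamma\subset\mathbb{R}^n$ and the function $f$ on $\Gamma$ are invariant under permutations.
\item $\Gamma$ is open and convex, it contains $\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}$, and $\sum_i\lambda_i>0$ on $\Gamma$.
\item $f$ is concave, and $f_i=\partial f/\partial\lambda_i>0$ for each $i$.
\item $\prod_if_i\ge c_0>0$ on $\Gamma_n$. (This is the determinant condition of \cite{CX}, written at a diagonal matrix.)
\item $\sum_i\lambda_if_i\le C_0f$ on $\Gamma_n$, for a constant $C_0>0$.
\end{enumerate}
The basic example is $f=\sigma_m^{1/m}$ on the G\aa rding cone $\Gamma_m$. As in \cite{CX}, solutions of (\ref{eq}) are of class $C^2$ and the estimates are a priori ones. Weak solutions of the $\sigma_m$ equation are treated in Corollary \ref{cor}.

Assume that $e^F\in L^p$ with $p>n$. When the holomorphic bisectional curvature is nonnegative, the main theorem of \cite{CX} bounds $\|\varphi\|_{C^\gamma}$ for all $\gamma<\frac{p-n}{2(p-n+pn)}$. Its proof starts from the $L^\infty$ bound of \cite{GPT} and has three parts:
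\begin{enumerate}
\item (Regularization) The sup-convolutions of $\varphi$ are almost admissible, and they converge in $L^1$ at a definite rate.
\item (Stability) Auxiliary Monge-Amp\`ere equations and De Giorgi iteration turn this into a uniform rate.
\item (Bootstrap) The resulting exponent is fed back into the first part.
\end{enumerate}

Our aim is to prove the theorem without these steps. We use instead the two statements below. The first is a consequence of Green's formula.
\begin{prop}
(Lemma \ref{green}) There is a continuous function $w\ge0$, whose $L^1$ norm is bounded in terms of $(M,\omega_0)$, such that $\varphi(y)-\varphi(x)\le w(x)d(x,y)$ for all $x,y\in M$.
\end{prop}
The second comes from solving one Monge-Amp\`ere equation, whose density contains a small power of $w$.
\begin{prop}
(Proposition \ref{aux}) Let $N>\frac{pn}{p-n}$. There is a smooth function $\psi$ with $\osc\psi\le C$ such that, for $0<\delta\le1$,
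\begin{equation*}
h_\varphi(x)\ge(1-\delta)h_\varphi(y)+\delta\big(h_\psi(x)-\tfrac12I\big)\quad\Longrightarrow\quad \delta^Nw(x)\le C.
\end{equation*}
\end{prop}
To combine them, we arrange that $\psi\le\min\varphi-1$ and maximize
\begin{equation*}
\frac{\varphi(y)-\varphi(x)}{d(x,y)^{\alpha}\,(\varphi(y)-\psi(x))}
\end{equation*}
over $M\times M$. At the maximum, we move $x$ and $y$ in parallel. The second derivative test is then the matrix inequality above, with $\delta=\frac{\varphi(y)-\varphi(x)}{\varphi(y)-\psi(x)}$. The two propositions give $\delta\le w(x)d(x,y)\le C\delta^{-N}d(x,y)$, which is a H\"older estimate with exponent $\frac1{N+1}$. The result is:
\begin{thm}\label{main}
(Theorem \ref{body}) Let $(M,\omega_0)$ be a compact K\"ahler manifold with nonnegative holomorphic bisectional curvature. Let $\varphi$ solve (\ref{eq}) with $\sup_M\varphi=-1$, and let $p>n$. Then
\begin{equation*}
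\|\varphi\|_{C^\gamma}\le C\qquad\text{for every }\ 0<\gamma<\frac{p-n}{p-n+pn},
\end{equation*}
where $C$ depends only on $(M,\omega_0)$, $c_0$, $C_0$, $p$, $\gamma$ and an upper bound for $\|e^F\|_{L^p}$.

Without the curvature assumption, the estimate holds for some $\gamma>0$ depending only on the remaining data.
\end{thm}
This contains the main theorem of \cite{CX}, with twice the range of exponents. For the $\sigma_m$ equation it gives:
\begin{cor}\label{cor}
Let $1\le m\le n$, let $0\le\theta\in L^p(M)$ with $p>\frac nm$, and let $\varphi$ be a bounded $(\omega_0,m)$-subharmonic weak solution of
\begin{equation*}
(\omega_0+\ddbar\varphi)^m\wedge\omega_0^{n-m}=\theta\,\omega_0^n,\qquad \sup_M\varphi=-1.
\end{equation*}
If the holomorphic bisectional curvature is nonnegative, then $\|\varphi\|_{C^\gamma}\le C$ for every $0<\gamma<\frac{mp-n}{mp-n+mpn}$, with $C$ depending only on $(M,\omega_0)$, $m$, $p$, $\gamma$ and $\|\theta\|_{L^p}$. On any compact K\"ahler manifold this holds for some $\gamma>0$.
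\end{cor}

The only nonlinear results quoted in the proof of Theorem \ref{main} are Yau's theorem and Ko\l odziej's $L^\infty$ estimate for the Monge-Amp\`ere equation. The proof in \cite{CX} uses the first, and the second is a special case of the bound it takes from \cite{GPT}. The $L^\infty$ bound for (\ref{eq}) is proved here along the way.

The removal of the curvature assumption is not new. Chu and Liu \cite{CL} obtained a logarithmic modulus of continuity for the $\sigma_m$ equation on all compact K\"ahler manifolds, by changing the sup-convolution in the scheme of \cite{CX}. Xu \cite{X} proved a H\"older estimate for that equation on compact Hermitian manifolds. According to the account in \cite{CL}, on which we rely, Xu's proof involves a blow-up argument.

Several of our tools are borrowed. Comparison with an auxiliary Monge-Amp\`ere equation is the method of \cite{GPT}. A single auxiliary solution with an $L^\infty$ bound replaces iteration in the stability proofs of Guedj-Lu \cite{GL} and Guo-Song \cite{GS}. Doubling the variables to get H\"older estimates goes back to Ishii-Lions \cite{IL}, and our weight is a two-point analogue of the weight in B\l ocki's gradient estimate \cite{B}. It is reported in \cite{HZ} that McCleerey has announced a proof of the sharp Monge-Amp\`ere exponent by a two-point maximum principle. Lemma \ref{green} is a one-sided form of the pointwise inequalities in \cite{H}, and Lemma \ref{parallel} is the second variation argument of Frankel \cite{F} and Goldberg-Kobayashi \cite{GK}. What we add is the weighted quotient, together with the choice of an auxiliary density that serves all scales at once.

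Section 2 contains two inequalities on $M\times M$ which do not involve the equation.

Section 3 constructs $\psi$ and proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Two-point inequalities using Green's function and parallel transport}
Integrals and $L^p$ norms are taken with respect to $d\nu=\omega_0^n/\int_M\omega_0^n$. We write $\omega_0=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ and $\Delta u=g^{j\bar k}u_{j\bar k}$. A real tangent vector is identified with its $(1,0)$ part, its length is given by $|\xi|^2=g_{j\bar k}\xi^j\bar\xi^k$, and $d$ is the associated distance. In this section $C$ depends only on $(M,\omega_0)$.

Let $G$ be the Green's function of $\Delta$, so that
\begin{equation*}
u(x)=\int_Mu\,d\nu-\int_MG(x,z)\Delta u(z)\,d\nu(z),\qquad \int_MG(x,z)\,d\nu(z)=0
\end{equation*}
for $u\in C^2(M)$. We use its classical bounds \cite[Chapter 4]{A}. With $r=d(x,z)$, one has $|\nabla_xG(x,z)|\le Cr^{1-2n}$. If $n\ge2$, then $-C\le G(x,z)\le Cr^{2-2n}$. If $n=1$, then $|G(x,z)+c\log r|\le C$ for a constant $c>0$.

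\begin{lem}\label{green}
Let $\varphi\in C^2(M)$ satisfy $\Delta\varphi\ge-n$. There is a continuous function $w\ge0$ with $\int_Mw\,d\nu\le C$ such that
\begin{equation}\label{slope}
\varphi(y)-\varphi(x)\le w(x)\,d(x,y)\qquad\text{for all }x,y\in M.
\end{equation}
\end{lem}
\begin{proof}
Put $\ell=d(x,y)$ and $r=d(x,z)$, where $z\ne x,y$. We claim that
\begin{equation}\label{kernel}
G(x,z)-G(y,z)\le C\ell\,r^{1-2n}.
\end{equation}
If $\ell\le r/2$, a minimizing geodesic from $x$ to $y$ stays at distance at least $r/2$ from $z$, and we integrate the gradient bound along it. Suppose that $\ell>r/2$. For $n\ge2$, the left side is at most $Cr^{2-2n}\le2C\ell\,r^{1-2n}$. For $n=1$, it is at most $c\log(1+\ell/r)+C\le(c+2C)\ell/r$. This proves (\ref{kernel}).

Since $G$ has mean zero, Green's formula gives
\begin{equation*}
\varphi(y)-\varphi(x)=\int_M\big(G(x,z)-G(y,z)\big)(\Delta\varphi+n)(z)\,d\nu(z).
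\end{equation*}
As $\Delta\varphi+n\ge0$, we obtain (\ref{slope}) from (\ref{kernel}), with
\begin{equation*}
w(x)=C\int_Md(x,z)^{1-2n}(\Delta\varphi+n)(z)\,d\nu(z).
\end{equation*}
The kernel $d^{1-2n}$ is uniformly integrable in each variable, because $M$ has real dimension $2n$. Hence $w$ is continuous, and $\int_Mw\,d\nu\le C\int_M(\Delta\varphi+n)\,d\nu=Cn$.
\end{proof}

Next we compare complex Hessians at two different points. For a $C^2$ function $\Theta$ near $0\in\mathbb{C}^n$, let $\cL\Theta=(\Theta_{j\bar k}(0))$. The Hermitian form of this matrix is
\begin{equation}\label{levi}
\sum_{j,k}\Theta_{j\bar k}(0)\xi^j\bar\xi^k=\frac14\frac{d^2}{dt^2}\Big|_{t=0}\big(\Theta(t\xi)+\Theta(tJ\xi)\big),
\end{equation}
where $J$ is the complex structure. A unitary frame identifies $T_xM$ with $\mathbb{C}^n$. Since the metric is K\"ahler, $\nabla^2u(\xi,\xi)+\nabla^2u(J\xi,J\xi)=4u_{j\bar k}\xi^j\bar\xi^k$, and therefore
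\begin{equation}\label{exp}
\cL(u\circ\exp_x)=h_u(x)-I\qquad\text{for $u$ of class $C^2$ near $x$}.
\end{equation}

We choose the sign of the curvature tensor so that $R(X,Y,Y,X)$ is the sectional curvature for orthonormal $X,Y$. By the Bianchi identity, the holomorphic bisectional curvature is
\begin{equation*}
R(X,JX,JY,Y)=R(X,Y,Y,X)+R(JX,Y,Y,JX).
\end{equation*}
Fix $K\ge0$ such that this is always at least $-K|X|^2|Y|^2$. The setting of \cite{CX} is $K=0$.

\begin{lem}\label{parallel}
Let $x_0,y_0\in M$ and $\ell=d(x_0,y_0)$. There are unitary frames at $x_0$ and $y_0$, and a smooth function $E$ on $\mathbb{C}^n$, such that
\begin{equation*}
d(\exp_{x_0}\xi,\exp_{y_0}\xi)^2\le E(\xi),\quad E(0)=\ell^2,\quad dE(0)=0,\quad \cL E\le\tfrac12K\ell^2I.
\end{equation*}
\end{lem}
\begin{proof}
Let $\eta:[0,1]\to M$ be a minimizing geodesic from $x_0$ to $y_0$, so that $|\eta'|=\ell$. Since $J$ is parallel, there is a parallel unitary frame along $\eta$. It turns each $\xi\in\mathbb{C}^n$ into a parallel vector field along $\eta$. Define $E(\xi)$ to be the energy
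\begin{equation*}
E(\xi)=\int_0^1\Big|\frac{\partial}{\partial s}\exp_{\eta(s)}\xi\Big|^2ds.
\end{equation*}
The first two assertions follow from the definition and the Cauchy-Schwarz inequality. The variation $\exp_{\eta(s)}(t\xi)$ has a parallel variation field, and its $t$-curves are geodesics. So the first and second variation formulas read
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}E(t\xi)=0,\qquad \frac{d^2}{dt^2}\Big|_{t=0}E(t\xi)=-2\int_0^1R(\xi,\eta',\eta',\xi)\,ds.
\end{equation*}
We add the second formula for $\xi$ and for $J\xi$. By (\ref{levi}), the Hermitian form of $\cL E$ at $\xi$ equals $-\frac12\int_0^1R(\xi,J\xi,J\eta',\eta')\,ds\le\frac12K\ell^2|\xi|^2$.
\end{proof}

\section{H\"older estimates of Hessian equations}
From now on $\varphi$ solves (\ref{eq}). Then $F$ is continuous, and $\Delta\varphi+n>0$ by assumption (2). Let $w$ be given by Lemma \ref{green}. Fix $0<\gamma<\frac{p-n}{p-n+pn}$ and put $N=\frac1\gamma-1$. The condition on $\gamma$ is equivalent to
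\begin{equation}\label{exponent}
\frac nN+\frac np<1.
\end{equation}
Constants now depend only on $(M,\omega_0)$, $c_0$, $C_0$, $p$, $\gamma$ and an upper bound for $\|e^F\|_{L^p}$.

We quote two results. If $\rho$ is smooth and positive with $\int_M\rho\,d\nu=1$, there is a smooth function $u$ with $h_u>0$ and $\det h_u=\rho$ (Yau \cite{Y}). For any $p_1>1$, the oscillation of $u$ is bounded in terms of $(M,\omega_0)$, $p_1$ and an upper bound for $\|\rho\|_{L^{p_1}}$ (Ko\l odziej \cite{K1}).

\begin{prop}\label{aux}
There is a smooth function $\psi$ with $\osc\psi\le C$ and the following property. If $x,y\in M$, $0<\delta\le1$, and
\begin{equation}\label{touch}
h_\varphi(x)\ge(1-\delta)h_\varphi(y)+\delta\big(h_\psi(x)-\tfrac12I\big)
\end{equation}
in some unitary frames at $x$ and $y$, then $\delta^Nw(x)\le C$.
\end{prop}
\begin{proof}
Let $\rho_0=w^{n/N}e^{nF}$ and $\frac1{p_1}=\frac nN+\frac np$. Then $p_1>1$ by (\ref{exponent}), and H\"older's inequality gives
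\begin{equation*}
\|\rho_0\|_{L^{p_1}}\le\|w\|_{L^1}^{n/N}\|e^F\|_{L^p}^n\le C.
\end{equation*}
Since $\rho_0$ is continuous, there is a smooth $\rho$ with $\rho_0+1\le\rho\le\rho_0+2$. Its integral $a$ satisfies $1\le a\le C$. Solve $\det h_u=\rho/a$ with $h_u>0$, and put $\psi=u/2$. Then $\osc\psi\le C$, and $B=h_\psi-\frac12I=\frac12h_u$ is positive definite, with
\begin{equation*}
(\det B)^{1/n}\ge C^{-1}w^{1/N}e^F.
\end{equation*}
If (\ref{touch}) holds, Lemma \ref{matrix} below yields
\begin{equation*}
e^{F(x)}=f(\lambda[h_\varphi(x)])\ge C^{-1}\delta\,(\det B(x))^{1/n}\ge C^{-1}\delta\,w(x)^{1/N}e^{F(x)}.
\end{equation*}
It remains to cancel $e^{F(x)}$.
\end{proof}

The last step relied on the following piece of linear algebra.
\begin{lem}\label{matrix}
Let $A,A',B$ be Hermitian matrices with $\lambda[A],\lambda[A']\in\Gamma$, $f(\lambda[A'])>0$ and $B>0$. If $A\ge(1-\delta)A'+\delta B$ with $0<\delta\le1$, then
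\begin{equation*}
f(\lambda[A])\ge nC_0^{-1}\delta\,(c_0\det B)^{1/n}.
\end{equation*}
\end{lem}
\begin{proof}
Take a unitary basis in which $A$ is diagonal, and let $a'$ and $b$ be the diagonals of $A'$ and $B$. Then $b\in\Gamma_n$, and $\lambda[A]\ge(1-\delta)a'+\delta b$ in each component. By Schur's theorem \cite{Horn}, $a'$ is a convex combination of permutations of $\lambda[A']$. So $a'\in\Gamma$ and $f(a')>0$. Monotonicity and concavity give $f(\lambda[A])\ge\delta f(b)$. Finally, by assumptions (4) and (5), the arithmetic-geometric mean inequality and Hadamard's inequality,
\begin{equation*}
C_0f(b)\ge\sum_ib_if_i(b)\ge n\Big(c_0\prod_ib_i\Big)^{1/n}\ge n(c_0\det B)^{1/n}.\qedhere
\end{equation*}
\end{proof}

Theorem \ref{main} follows from the next statement, in which $\alpha=\gamma$ is allowed when $K=0$.
\begin{thm}\label{body}
Suppose that the holomorphic bisectional curvature is at least $-K$, where $K\ge0$. There are constants $C_1$ and $C$ such that $\osc\varphi\le C_1$ and
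\begin{equation*}
|\varphi(y)-\varphi(x)|\le Cd(x,y)^\alpha
\end{equation*}
for all $x,y\in M$ and all $0<\alpha\le\gamma$ with $\alpha KC_1\le2$.
\end{thm}
\begin{proof}
Take $\psi$ from Proposition \ref{aux}. We first bound the oscillation. At a minimum point $x_1$ of $\varphi-\psi$ we have $h_\varphi\ge h_\psi$. So (\ref{touch}) holds with $\delta=1$, and $w(x_1)\le C$. For all $x,y\in M$, (\ref{slope}) and the choice of $x_1$ give
\begin{equation*}
\varphi(y)-\varphi(x_1)\le C\diam M,\qquad \varphi(x_1)-\varphi(x)\le\psi(x_1)-\psi(x)\le C.
\end{equation*}
Thus $\osc\varphi\le C$. Add a constant to $\psi$ so that $\max\psi=\min\varphi-1$, and choose $C_1\ge\osc\varphi+\osc\psi+1$ depending only on the data. Then
\begin{equation*}
H(x,y):=\varphi(y)-\psi(x)\qquad\text{satisfies}\qquad 1\le H\le C_1.
\end{equation*}

We may assume that $\varphi$ is not constant. Define
\begin{equation*}
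\Lambda=\sup_{x\ne y}\frac{\varphi(y)-\varphi(x)}{d(x,y)^\alpha H(x,y)}>0.
\end{equation*}
It suffices to show that $\Lambda\le C$. The quotient tends to $0$ at the diagonal, because $\varphi$ is Lipschitz and $\alpha<1$. So $\Lambda$ is attained at a pair $(x_0,y_0)$ with $\ell=d(x_0,y_0)>0$. Put
\begin{equation}\label{delta}
\delta=\Lambda\ell^\alpha=\frac{\varphi(y_0)-\varphi(x_0)}{\varphi(y_0)-\psi(x_0)}.
\end{equation}
Since $\psi<\varphi$, we have $0<\delta<1$.

Take the frames and the function $E$ of Lemma \ref{parallel}. With $x=\exp_{x_0}\xi$ and $y=\exp_{y_0}\xi$, the function
\begin{equation*}
\Theta(\xi)=\varphi(y)-\varphi(x)-\Lambda E(\xi)^{\alpha/2}\big(\varphi(y)-\psi(x)\big)
\end{equation*}
is $C^2$ near $0$, is nonpositive, and vanishes at $0$. Hence $\cL\Theta\le0$. As $dE(0)=0$, no products of first derivatives appear in $\cL\Theta$, and $\Lambda\cL(E^{\alpha/2})=\frac\alpha2\delta\ell^{-2}\cL E\le\frac14\alpha K\delta I$. Using (\ref{exp}), we get
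\begin{equation*}
0\ge h_\varphi(y_0)-h_\varphi(x_0)-\delta\big(h_\varphi(y_0)-h_\psi(x_0)\big)-\tfrac14\alpha KH(x_0,y_0)\,\delta I.
\end{equation*}
Since $\alpha KH\le2$, this implies (\ref{touch}) at $(x_0,y_0)$. Therefore $w(x_0)\le C\delta^{-N}$. Now (\ref{delta}), the bound $H\ge1$ and (\ref{slope}) give
\begin{equation*}
\delta\le\varphi(y_0)-\varphi(x_0)\le w(x_0)\,\ell\le C\delta^{-N}\ell.
\end{equation*}
Hence $\delta\le C\ell^{1/(N+1)}=C\ell^\gamma$, and $\Lambda=\delta\ell^{-\alpha}\le C\ell^{\gamma-\alpha}\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For smooth admissible $\varphi$ and positive $\theta$, the equation is (\ref{eq}) with $f=\sigma_m^{1/m}$ and $e^F=(\binom nm\theta)^{1/m}\in L^{mp}$. So Theorem \ref{main} applies, with $mp$ in place of $p$.

In general $\int_M\theta\,d\nu=1$ by Stokes' theorem. Choose smooth $\theta_j>0$ of integral $1$ converging to $\theta$ in $L^p$. By \cite{DK2}, the equation with density $\theta_j$ has a smooth admissible solution $\varphi_j$ with $\sup_M\varphi_j=-1$. These functions obey a uniform H\"older bound, so a subsequence converges uniformly to a function with the same bound. The limit is a weak solution with density $\theta$, since the Hessian operator is continuous under uniform convergence \cite{DK1}. Bounded weak solutions are unique up to a constant \cite{DL}, so the limit is $\varphi$.
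\end{proof}

\begin{rem}
The regularization theorem of \cite[Section 2]{CX} was not needed, but it also follows from Lemmas \ref{green} and \ref{parallel}. Let $K=0$, let $v\in C(M)$ satisfy $\lambda[h_v]\in\Gamma$ in the viscosity sense, and for $0<\eps\le1$ put
\begin{equation*}
v_\eps(x)=\max_{y\in M}\big(v(y)+\eps-\eps^{-1}d(x,y)^2\big).
\end{equation*}
This is the sup-convolution of \cite{CX}. It is uniformly bounded, and it is semi-convex because the functions $d(\cdot,y)^2$ are uniformly semi-concave.

Suppose that a $C^2$ function $P$ touches $v_\eps$ from above at $x_0$, and let $y_0$ be a maximizer for $x_0$. Then $Q(\exp_{y_0}\xi)=P(\exp_{x_0}\xi)-\eps+\eps^{-1}E(\xi)$ touches $v$ from above at $y_0$, and $h_P(x_0)\ge h_Q(y_0)$ by (\ref{exp}) and Lemma \ref{parallel}. So $\lambda[h_{v_\eps}]\in\Gamma$ in the viscosity sense, with no loss.

Next, $\Delta v\ge-n$ holds in the viscosity sense, hence in the sense of distributions. Apply Lemma \ref{green} to $e^{t\Delta}v$ and let $t\to0$ to get $\int_M(\max_{\overline{B}_r(x)}v-v(x))\,d\nu(x)\le Cr$. Every maximizer lies within distance $(\eps\osc v)^{1/2}$ of $x$, and within distance $(\eps[v]_\beta)^{1/(2-\beta)}$ if $v\in C^\beta$ with $0<\beta\le1$. Thus $\|v_\eps-v\|_{L^1}$ is $O(\eps^{1/2})$, respectively $O(\eps^{1/(2-\beta)})$. Both exponents are twice those in \cite{CX}.
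\end{rem}

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, Berlin, 1998.

\bibitem{B} Z. B\l ocki, \emph{A gradient estimate in the Calabi-Yau theorem}, Math. Ann. 344 (2009), 317--327.

\bibitem{CX} J. Cheng and Y. Xu, \emph{Regularization of $m$-subharmonic functions and H\"older continuity}, Math. Res. Lett. 31 (2024), 951--984.

\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014), 619--647.

\bibitem{D} S. Dinew, \emph{H\"older continuous potentials on manifolds with partially positive curvature}, J. Inst. Math. Jussieu 9 (2010), 705--718.

\bibitem{DK1} S. Dinew and S. Ko\l odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE 7 (2014), 227--244.

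\bibitem{DK2} S. Dinew and S. Ko\l odziej, \emph{Liouville and Calabi-Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017), 403--415.

\bibitem{DL} S. Dinew and C. H. Lu, \emph{Mixed Hessian inequalities and uniqueness in the class $\mathcal{E}(X,\omega,m)$}, Math. Z. 279 (2015), 753--766.

\bibitem{F} T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. 11 (1961), 165--174.

\bibitem{GK} S. I. Goldberg and S. Kobayashi, \emph{Holomorphic bisectional curvature}, J. Differential Geom. 1 (1967), 225--233.

\bibitem{GL} V. Guedj and C. H. Lu, \emph{Degenerate complex Hessian equations on compact Hermitian manifolds}, arXiv:2302.03354.

\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem{GS} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

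\bibitem{H} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. 76 (1954), 620--630.

\bibitem{HZ} Y. Hu and B. Zhou, \emph{H\"older estimates for complex Monge-Amp\`ere equations with $L^p$ densities on K\"ahler manifolds}, arXiv:2612.17031.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{K1} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{K2} S. Ko\l odziej, \emph{H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. 342 (2008), 379--386.

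\bibitem{X} Xu, work of 2026 on H\"older estimates on compact Hermitian manifolds, as described in the introduction of \cite{CL}.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
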